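\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kan}{K^{\mathrm{an}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Interpolation between Bergman spaces and $H^\infty$]
{Interpolation between Bergman spaces and $H^\infty$ on the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

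\begin{abstract}
The interpolation theorem of P.~Jones for Hardy spaces with the end-point $H^\infty$ was extended to the ball by J.~Bourgain and to the bidisc by S.~Kislyakov and Q.~Xu. It is shown here that the theorem fails for the Bergman spaces of the bidisc, and hence for the Hardy spaces of a product of two balls. In the Bergman case the failure is measured exactly: for $p\in(1,\infty)$, the largest ratio of the $K$-functionals of $(A^p,H^\infty)$ and $(L^p,L^\infty)$ at a small $t$ has the order $\sqrt{\log(1/t)/\log\log(1/t)}$. The upper bound rests on a stopping theorem for two-parameter Hardy martingales.
\end{abstract}

\maketitle

\section{Introduction}

A measurable function is split into a bounded part and a small part by cutting it at a suitable height. For an analytic function one would like both parts to be analytic. When the exponents lie strictly between $1$ and $\infty$, it is enough to apply a bounded projection, but at $\infty$ there is none. It is a theorem of Jones~\cite{Jones} that the Hardy spaces of the disc nevertheless satisfy
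\begin{equation}\label{eq:Jones}
  (H^p,H^\infty)_{\theta,q}=H^q,\qquad \frac1q=\frac{1-\theta}{p}.
\end{equation}
In fact the couple $(H^p,H^\infty)$ is \emph{$K$-closed} in $(L^p,L^\infty)$: the two $K$-functionals are comparable on analytic functions. An elementary proof was given by Pisier~\cite{Pisier}.

Bourgain~\cite{Bourgain} recast the argument in terms of the Calder\'on--Zygmund decomposition. This applies when the analytic projection is a one-parameter singular integral, so it covers the Hardy spaces of the ball, and with them the Bergman spaces of the disc. (See Moyart~\cite{Moyart} for a recent operator-valued version of the method.) Kislyakov and Xu~\cite{KX} reached the Hardy spaces of the bidisc by using the Calder\'on--Zygmund decomposition in one variable and analytic cut-off functions in the other. Their proof needs one of the two factors to be a Hardy space of the disc. It says nothing about the Bergman spaces of the bidisc or the Hardy spaces of a product of two balls, and as far as I know these cases have remained open.

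Both are decided in this paper, in the negative. For the Bergman spaces $A^p$ of the bidisc, moreover, there is an exact substitute for $K$-closedness. If $f\in A^p$ is within $t$, in the $L^p$ norm, of a measurable function bounded by $1$, then it is within $C\rho t$ of an analytic function bounded by $C\rho$, where
\begin{equation*}
  \rho=\Big(\frac{\log(1/t)}{\log\log(1/t)}\Big)^{1/2},
\end{equation*}
and no smaller order of $\rho$ will do.

The examples are simple. They are lacunary polynomials with spectrum along a hyperbola, of a kind familiar from hyperbolic cross approximation~\cite{DTU}. The main work is to prove that nothing worse can happen. For this, $f$ is evaluated along two independent random walks, the resulting martingale is modified, and a conditional expectation leads back to the bidisc. In one variable this scheme goes back to Varopoulos~\cite{Varopoulos}, and it was applied to \eqref{eq:Jones} by M\"uller~\cite{Muller}; there the modification consists of stopping the martingale before it gets large. With two parameters, the stopped martingale is an alternating sum over the corners of a random staircase, and the evident bound is the number $m$ of the corners. I show that the martingale can be continued beyond the staircase, analytically in both variables, so that its final value is $O(\sqrt m)$. The continuation is produced by the Rudin--Shapiro recursion~\cite{Rudin:59}, in the form which Fournier~\cite{Fournier} used for prescribing lacunary coefficients of bounded analytic functions. The iterated logarithm comes from letting the walks take long steps.

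\section{The set-up and the main result}

Let $\D$ be the unit disc and $\T$ its boundary, and write $d(z):=1-\abs{z}^2$. Let $\mu$ be the normalised area measure on $\D$ and $\nu:=\mu\otimes\mu$. The norm of $L^p=L^p(\D^2,\nu)$ is denoted by $\Norm{\cdot}{p}$. The Bergman space $A^p$ consists of the analytic functions in $L^p$, and $H^\infty$ of the bounded analytic functions on $\D^2$. For $f\in A^p$ and $t>0$, put
\begin{equation*}
\begin{split}
  K(t,f)&:=\inf\big\{\Norm{f-g}{p}+t\Norm{g}{\infty}:g\in L^\infty\big\},\\
  \Kan(t,f)&:=\inf\big\{\Norm{f-g}{p}+t\Norm{g}{\infty}:g\in H^\infty\big\}.
\end{split}
\end{equation*}
The norm of $f$ in the real interpolation space $(A^p,H^\infty)_{\theta,q}$ is the norm of $t^{-\theta}\Kan(t,f)$ in $L^q((0,\infty),\mathrm{d}t/t)$.

The constants implied by $\lesssim$ and $\eqsim$ may depend on the fixed exponents, but not on the functions involved, nor on the parameters $t$, $s$, $m$ and $L$ which appear below.

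\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. For all $t\in(0,e^{-e}]$,
\begin{equation}\label{eq:main}
  \sup_{f\in A^p\setminus\{0\}}\frac{\Kan(t,f)}{K(t,f)}
  \eqsim\Big(\frac{\log(1/t)}{\log\log(1/t)}\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:interp}
Let $p\in(1,\infty)$, $\theta\in(0,1)$ and $1/q=(1-\theta)/p$. Then
\begin{equation*}
  A^q\not\subseteq(A^p,H^\infty)_{\theta,\infty},\qquad\text{but}\qquad
  A^{\tilde q}\subseteq(A^p,H^\infty)_{\theta,1}\quad\text{for all }\tilde q\in(q,\infty).
\end{equation*}
\end{theorem}

The space $(A^p,H^\infty)_{\theta,\infty}$ contains all the real interpolation spaces of exponent $\theta$ as well as the complex one, so none of these is equal to $A^q$. The negative statements will also be proved for $p=1$ and for weighted spaces. The upper bound in \eqref{eq:main} is only claimed in the stated range.

The inclusion in Theorem~\ref{thm:interp} is immediate from \eqref{eq:main}. Indeed, truncation gives $K(t,f)\lesssim t^{1-p/\tilde q}\Norm{f}{\tilde q}$, where $1-p/\tilde q>\theta$, and $\Kan(t,f)\leq\Norm{f}{p}$ for all $t$.

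Since $t\Norm{f}{p}\leq K(t,f)\leq\Kan(t,f)\leq\Norm{f}{p}$ for $t\leq 1$, it is enough to prove \eqref{eq:main} when
\begin{equation*}
  N:=\log(1/t)
\end{equation*}
is large. This is assumed from now on.

We shall use two standard results. First \cite[Theorem~1.7]{HKZ}, for $c>0$ and $z\in\D$,
\begin{equation}\label{eq:integrals}
  \int_{\T}\frac{\abs{\mathrm{d}\xi}}{\abs{1-z\bar\xi}^{1+c}}
  +\int_{\D}\frac{\ud\mu(\zeta)}{\abs{1-z\bar\zeta}^{2+c}}\lesssim d(z)^{-c}.
\end{equation}
Second \cite[Theorem~1.9]{HKZ}, the operator
\begin{equation}\label{eq:FR}
  S_\gamma h(\zeta):=\int_{\D}\frac{d(\zeta)^{\gamma-1}d(z)^{\gamma-1}}{\abs{1-z\bar\zeta}^{2\gamma}}h(z)\ud\mu(z)
\end{equation}
is bounded on $L^p(\mu)$ if $p(1-\gamma)<1<p\gamma$. Then $S_\gamma\otimes S_\gamma$ is bounded on $L^p$ by Fubini's theorem. The case $\gamma=1$ shows that the Bergman projection
\begin{equation*}
  Ph(z,w):=\int_{\D^2}\frac{h(\zeta,\eta)\ud\nu(\zeta,\eta)}{(1-z\bar\zeta)^2(1-w\bar\eta)^2}
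\end{equation*}
of $L^p$ onto $A^p$ is bounded for $p\in(1,\infty)$.

The next three sections contain the proof of the upper bound in \eqref{eq:main}. There, $\gamma$ is a fixed number with $\max(1/p,1-1/p)<\gamma<1$; in particular $\gamma>1/2$.

\section{Reduction to a stopping problem}

Let $\varphi_z(\xi):=(z+\xi)/(1+\bar z\xi)$. The hyperbolic distance $\varrho$, with the length element $\abs{\mathrm{d}z}/d(z)$, satisfies $\tanh\varrho(z,\varphi_z(\xi))=\abs{\xi}$. For $z'=\varphi_z(\xi)$ we have
\begin{equation*}
  z'-z=\frac{\xi\, d(z)}{1+\bar z\xi},\qquad
  d(z')=\frac{d(z)d(\xi)}{\abs{1+\bar z\xi}^2},\qquad
  1-z'\bar\zeta=\frac{1-z\bar\zeta+\xi(\bar z-\bar\zeta)}{1+\bar z\xi}.
\end{equation*}
Hence, if $\varrho(z,z')\leq s$ and $\zeta\in\D$, then
\begin{equation}\label{eq:hyp}
  \abs{z'-z}\leq e^{2s}d(z),\qquad
  \frac{d(z')}{d(z)},\ \frac{\abs{1-z'\bar\zeta}}{\abs{1-z\bar\zeta}}\in[e^{-2s},e^{2s}].
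\end{equation}
Let $D(z,s):=\{z':\varrho(z,z')\leq s\}$. The measure $\mathrm{d}\lambda:=d(z)^{-2}\ud\mu$ is invariant under the automorphisms of $\D$, so $\lambda(D(z,1))$ does not depend on $z$.

By homogeneity, it suffices to consider a function $f\in A^p$ of the form
\begin{equation*}
  f=f_0+f_\infty,\qquad\Norm{f_0}{p}\leq t,\qquad\Norm{f_\infty}{\infty}\leq 1,
\end{equation*}
and to show that $\Kan(t,f)\lesssim t\sqrt{N/\log N}$. We work instead with
\begin{equation*}
  u(z,w):=zw\,Pf_\infty(z,w)=zw\,(f-Pf_0)(z,w).
\end{equation*}

\begin{lemma}\label{lem:reduction}
It suffices to find $g\in H^\infty$, divisible by $zw$, such that
\begin{equation}\label{eq:goal}
  \Norm{g}{\infty}\lesssim\sqrt{N/\log N},\qquad\Norm{u-g}{p}\lesssim t\sqrt{N/\log N}.
\end{equation}
\end{lemma}

\begin{proof}
The function $g/(zw)$ has the same supremum norm as $g$, and
\begin{equation*}
  f-\frac{g}{zw}=Pf_0+\frac{u-g}{zw}.
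\end{equation*}
Here $\Norm{Pf_0}{p}\lesssim t$. Also $\Norm{h}{p}\lesssim\Norm{zwh}{p}$ for analytic $h$, since the integral means of $h$ increase with both radii.
\end{proof}

For $s\geq 1$, define the exceptional set
\begin{equation*}
  E_s:=\Big\{(z,w)\in\D^2:\max_{D(z,s)\times D(w,s)}\abs{u}>2\Big\}.
\end{equation*}

\begin{lemma}\label{lem:u}
We have $\nu(E_s)\lesssim e^{8s}t^p$ and $\abs{\partial_z\partial_w u(z,w)}\lesssim d(z)^{-1}d(w)^{-1}$.
\end{lemma}

\begin{proof}
The function $v:=(\abs{u}-1)_+^p$ is subharmonic in each variable. Since $\abs{u}\leq 1+\abs{f_0}+\abs{Pf_0}$, we have $\int v\ud\nu\lesssim t^p$. If $(z,w)\in E_s$, then $v>1$ at some point of $D(z,s)\times D(w,s)$. The invariant form of the sub-mean value inequality at that point gives
\begin{equation*}
  1_{E_s}(z,w)\lesssim\int_{D(z,s+1)\times D(w,s+1)}v\ud(\lambda\otimes\lambda).
\end{equation*}
Integrate this with respect to $\nu$, and note that $\mu(D(\zeta,s+1))\lesssim e^{4s}d(\zeta)^2$ by \eqref{eq:hyp}. This proves the first bound. The second follows by differentiating under the integral sign, since $\abs{\partial_z[z(1-z\bar\zeta)^{-2}]}\leq 2\abs{1-z\bar\zeta}^{-3}$, and applying \eqref{eq:integrals}.
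\end{proof}

Now fix the parameters
\begin{equation}\label{eq:parameters}
  s:=\frac{\log N}{40},\qquad r:=\tanh s,\qquad
  m:=\Big\lceil\frac{N}{(1-\gamma)s}\Big\rceil\eqsim\frac{N}{\log N}.
\end{equation}
Let $\alpha_1,\alpha_2,\ldots,\beta_1,\beta_2,\ldots$ be independent and uniformly distributed on $\T$. Let $\mathscr{F}_{k,l}$ be the $\sigma$-algebra generated by $\alpha_1,\ldots,\alpha_k$ and $\beta_1,\ldots,\beta_l$. Define two independent random walks, with steps of hyperbolic length $s$, by
\begin{equation*}
  Z_0:=W_0:=0,\qquad Z_k:=\varphi_{Z_{k-1}}(r\alpha_k),\qquad W_l:=\varphi_{W_{l-1}}(r\beta_l).
\end{equation*}
Their transition operator $Th(z):=\Exp\,h(\varphi_z(r\alpha_1))$ commutes with the automorphisms of $\D$. In particular, the laws of $Z_k$ and $W_l$ are rotation invariant.

The following is the two-parameter form of a notion of Garling~\cite{Garling}. As usual, $H^\infty_0(\T)$ is the space of bounded functions on $\T$ whose Fourier coefficients of non-positive index vanish.

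\begin{definition}
A \emph{Hardy difference} of index $(k,l)$ is a bounded $\mathscr{F}_{k,l}$-measurable function which belongs to $H^\infty_0(\T)$ as a function of $\alpha_k$, and also as a function of $\beta_l$, when the other variables are fixed.
\end{definition}

Let $u_{k,l}:=u(Z_k,W_l)$. Then $u_{k,0}=u_{0,l}=0$, and
\begin{equation*}
  \Delta_{k,l}u:=u_{k,l}-u_{k-1,l}-u_{k,l-1}+u_{k-1,l-1}
\end{equation*}
is a Hardy difference. This is because $Z_k$ is an analytic function of $\alpha_k\in\bar{\D}$ with the value $Z_{k-1}$ at the origin, and similarly for $W_l$. Integration of the second bound of Lemma~\ref{lem:u} along two geodesics shows that
\begin{equation}\label{eq:Bloch}
  \abs{\Delta_{k,l}u}\lesssim s^2.
\end{equation}

For $k=1,\ldots,m$, let
\begin{equation}\label{eq:tau}
  \tau_k:=\max\big\{l\in\{0,\ldots,m\}:(Z_i,W_j)\notin E_s\text{ for all }0\leq i<k,\ 0\leq j<l\big\}.
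\end{equation}
If $1\leq l\leq\tau_k$, then $(Z_{k-1},W_{l-1})\notin E_s$, so that $\abs{u_{k,l}}\leq 2$. Thus, for $1\leq k,l\leq m$,
\begin{equation}\label{eq:staircase}
\begin{gathered}
  m\geq\tau_1\geq\ldots\geq\tau_m\geq 0,\qquad
  \{l\leq\tau_k\}\in\mathscr{F}_{k-1,l-1},\\
  \abs{u_{k,l}}\leq 2\quad\text{on }\{l\leq\tau_k\}.
\end{gathered}
\end{equation}
The problem is to keep the differences under this staircase, and to choose the others so that the total is as small as possible.

\section{The stopping theorem}

Only the properties \eqref{eq:staircase} are used in this section.

\begin{proposition}\label{prop:stop}
Let $(u_{k,l})_{0\leq k,l\leq m}$ satisfy $u_{k,0}=u_{0,l}=0$, and let each $\Delta_{k,l}u$ be a Hardy difference of index $(k,l)$. Suppose that \eqref{eq:staircase} holds for some integer-valued $\tau_k$. Then there are Hardy differences $x_{k,l}$ of index $(k,l)$, $1\leq k,l\leq m$, such that
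\begin{equation*}
  x_{k,l}=\Delta_{k,l}u\quad\text{on }\{l\leq\tau_k\},\qquad
  \abs{x_{k,l}}\leq 16,\qquad
  \Big|\sum_{k,l=1}^m x_{k,l}\Big|\leq 12\sqrt m.
\end{equation*}
\end{proposition}

Put $\tau_{m+1}:=0$. The horizontal and vertical increments along the staircase are
\begin{equation*}
  G_k:=u_{k,\tau_k}-u_{k-1,\tau_k},\qquad Y_k:=u_{k,\tau_k}-u_{k,\tau_{k+1}},\qquad k=1,\ldots,m.
\end{equation*}
They are bounded by $4$. With $\eps:=1/(4\sqrt m)$, define $A_0:=1$, $B_0:=0$ and
\begin{equation}\label{eq:RS}
  A_k:=A_{k-1}-\eps\bar Y_kB_{k-1},\qquad B_k:=B_{k-1}+\eps Y_kA_{k-1}.
\end{equation}
The functions $Y_k$, $A_k$ and $B_k$ are $\mathscr{F}_{k,m}$-measurable. The sum in Proposition~\ref{prop:stop} will be
\begin{equation}\label{eq:X}
  X:=\sum_{k=1}^mG_kA_{k-1}.
\end{equation}
The recursion is driven by the vertical increments, which are ordered in the second parameter. The sum is formed with the horizontal ones, which are analytic in the first. A summation by parts connects the two.

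\begin{lemma}\label{lem:size}
We have $\abs{A_k},\abs{B_k}\leq 2$ and $\abs{X}\leq 12\sqrt m$.
\end{lemma}

\begin{proof}
On squaring \eqref{eq:RS}, the mixed terms cancel, and
\begin{equation*}
  \abs{A_k}^2+\abs{B_k}^2=\prod_{j=1}^k(1+\eps^2\abs{Y_j}^2)\leq\Big(1+\frac1m\Big)^m\leq e.
\end{equation*}
This gives the first claim, and also $\abs{A_k-A_{k-1}}\leq 2/\sqrt m$.

Let $v_k:=u_{k,\tau_{k+1}}$. Then $\abs{v_k}\leq 2$, $v_0=v_m=0$ and $G_k=Y_k+v_k-v_{k-1}$. Therefore
\begin{equation*}
  X=\sum_{k=1}^mY_kA_{k-1}+\sum_{k=1}^m(v_k-v_{k-1})A_{k-1}
   =\frac{B_m}{\eps}-\sum_{k=1}^{m-1}v_k(A_k-A_{k-1}),
\end{equation*}
and $\abs{X}\leq 8\sqrt m+4\sqrt m$.
\end{proof}

\begin{lemma}\label{lem:analytic}
For $k=1,\ldots,m$, we can write $A_{k-1}=1+\sum_{l=1}^ma_{k,l}$, where $a_{k,l}$ is $\mathscr{F}_{k-1,l}$-measurable, belongs to $H^\infty_0(\T)$ as a function of $\beta_l$, vanishes on $\{l\leq\tau_k\}$, and satisfies $\abs{a_{k,l}}\leq 4$.
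\end{lemma}

\begin{proof}
The $\tau_k$ are stopping times of the filtration $\mathscr{G}_l:=\mathscr{F}_{m,l}$. For such a stopping time $\tau$, let $\mathscr{H}(\tau)$ be the linear space of all sums $\sum_{l=1}^my_l$, where $y_l$ is bounded and $\mathscr{G}_l$-measurable, belongs to $H^\infty_0(\T)$ as a function of $\beta_l$, and vanishes on $\{l\leq\tau\}$. This space is preserved under multiplication by any bounded $\mathscr{G}_\tau$-measurable function $b$, since $b1_{\{\tau<l\}}$ is $\mathscr{G}_{l-1}$-measurable. Moreover, $\mathscr{H}(\tau_k)\subseteq\mathscr{H}(\tau_{k+1})$.

The function
\begin{equation*}
  Y_k=\sum_{l=1}^m1_{\{\tau_{k+1}<l\leq\tau_k\}}(u_{k,l}-u_{k,l-1})
\end{equation*}
belongs to $\mathscr{H}(\tau_{k+1})$ and is $\mathscr{G}_{\tau_k}$-measurable. Suppose that $A_{k-1}-1$ and $B_{k-1}$ belong to $\mathscr{H}(\tau_k)$, as they do for $k=1$. Then so do $Y_k(A_{k-1}-1)$ and $\bar Y_kB_{k-1}$. Hence
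\begin{equation*}
  A_k-1=(A_{k-1}-1)-\eps\bar Y_kB_{k-1},\qquad
  B_k=B_{k-1}+\eps Y_k+\eps Y_k(A_{k-1}-1)
\end{equation*}
belong to $\mathscr{H}(\tau_{k+1})$. By induction, $A_{k-1}-1\in\mathscr{H}(\tau_k)$ for every $k$.

The terms in the resulting expansion are necessarily the martingale differences
\begin{equation*}
  a_{k,l}=\Exp[A_{k-1}|\mathscr{G}_l]-\Exp[A_{k-1}|\mathscr{G}_{l-1}].
\end{equation*}
They are bounded by $4$, and, like $A_{k-1}$, they do not depend on $\alpha_k,\ldots,\alpha_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
Define
\begin{equation*}
  x_{k,l}:=1_{\{l\leq\tau_k\}}\Delta_{k,l}u+\big(1_{\{\tau_k<l\}}G_k\big)a_{k,l}.
\end{equation*}
The first term is a Hardy difference by \eqref{eq:staircase}. In the second term, the factor
\begin{equation*}
  1_{\{\tau_k<l\}}G_k=\sum_{j=0}^{l-1}1_{\{\tau_k=j\}}(u_{k,j}-u_{k-1,j})
\end{equation*}
is $\mathscr{F}_{k,l-1}$-measurable and belongs to $H^\infty_0(\T)$ as a function of $\alpha_k$, because $\{\tau_k=j\}\in\mathscr{F}_{k-1,j}$. By Lemma~\ref{lem:analytic}, its product with $a_{k,l}$ is a Hardy difference. The two terms have disjoint supports, and they are bounded by $8$ and $16$.

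Finally, $\sum_lx_{k,l}=G_k+G_k(A_{k-1}-1)$. Thus $\sum_{k,l}x_{k,l}=X$, and Lemma~\ref{lem:size} applies.
\end{proof}

\section{The approximating function}

We apply Proposition~\ref{prop:stop} to $u_{k,l}=u(Z_k,W_l)$ and the staircase \eqref{eq:tau}, and carry the sum $X=\sum_{k,l}x_{k,l}$ back to the bidisc. Put $x_{k,l}:=0$ if $\max(k,l)>m$. For $\zeta,\eta\in\D$, let $c_\zeta(z):=(1-z\bar\zeta)^{-1}$ be the Cauchy kernel, and
\begin{equation*}
  C_{k,l}(\zeta,\eta):=\big(c_\zeta(Z_k)-c_\zeta(Z_{k-1})\big)\big(c_\eta(W_l)-c_\eta(W_{l-1})\big).
\end{equation*}

\begin{lemma}\label{lem:g}
There is $g\in H^\infty$, divisible by $zw$, such that $\Norm{g}{\infty}\leq 12\sqrt m$ and
\begin{equation}\label{eq:repr}
  (u-g)(\zeta,\eta)=\lim_{n\to\infty}\sum_{k,l=1}^n\Exp\Big[(\Delta_{k,l}u-x_{k,l})\overline{C_{k,l}(\zeta,\eta)}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Identify a continuous function $h$ on $\T^2$ with its Poisson integral. Since $Z_m$ and $W_m$ are independent and rotation invariant, $\Exp\abs{h(Z_m,W_m)}\leq\Norm{h}{L^1(\T^2)}$, where $\T^2$ carries its normalised measure. By duality, there is $g\in L^\infty(\T^2)$ with $\Norm{g}{\infty}\leq 12\sqrt m$ and
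\begin{equation}\label{eq:defg}
  \int_{\T^2}g\bar h=\Exp\big[X\,\overline{h(Z_m,W_m)}\big].
\end{equation}

Let $h(z,w)=\bar z^{\,i}h_2(w)$ with $i\geq 0$. Then
\begin{equation*}
  \Exp\big[x_{k,l}Z_m^i\,\overline{h_2(W_m)}\big]=\Exp\big[x_{k,l}Z_k^i\,\overline{h_2(W_m)}\big]=0
\end{equation*}
for $k,l\leq m$, as $x_{k,l}Z_k^i$ belongs to $H^\infty_0(\T)$ as a function of $\alpha_k$. The same holds with the variables interchanged. So $\hat g(i,j)=0$ unless $i,j\geq 1$, which means that $g\in H^\infty$ is divisible by $zw$.

Taking $h=c_\zeta\otimes c_\eta$ in \eqref{eq:defg} and using the orthogonality of martingale differences, we get $g(\zeta,\eta)=\sum_{k,l}\Exp[x_{k,l}\overline{C_{k,l}(\zeta,\eta)}]$. Similarly, by orthogonality and rotation invariance,
\begin{equation*}
\begin{split}
  \sum_{k,l=1}^n\Exp\big[\Delta_{k,l}u\,\overline{C_{k,l}(\zeta,\eta)}\big]
  &=\Exp\big[u(Z_n,W_n)\overline{c_\zeta(Z_n)c_\eta(W_n)}\big]\\
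  &=\Exp\,u(\abs{Z_n}^2\zeta,\abs{W_n}^2\eta).
\end{split}
\end{equation*}
This tends to $u(\zeta,\eta)$, since $\abs{Z_n},\abs{W_n}\to 1$ in probability by the case $\zeta=0$ of the next lemma.
\end{proof}

The first estimate in \eqref{eq:goal} is now established. For the second we need two facts about the walks. Let
\begin{equation*}
  Q_\zeta(z):=\frac{1}{d(\zeta)}\Big(\frac{d(z)d(\zeta)}{\abs{1-z\bar\zeta}^2}\Big)^{\gamma}
  =\frac{d(\varphi_{-\zeta}(z))^\gamma}{d(\zeta)},\qquad
  \kappa:=e^{-(1-\gamma)s}.
\end{equation*}
By \eqref{eq:parameters} we have $\kappa^m\leq t$, and $\kappa\leq\frac12$ for large $N$.

\begin{lemma}\label{lem:drift}
If $N$ is large enough, then $TQ_\zeta\leq\kappa Q_\zeta$ for all $\zeta\in\D$.
\end{lemma}

\begin{proof}
As $T$ commutes with automorphisms, we may take $\zeta=0$. Using \eqref{eq:integrals} with $c=2\gamma-1>0$, and $d(rz)\geq 1-r^2$, we find that
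\begin{equation*}
  \frac{TQ_0(z)}{Q_0(z)}=\Exp\frac{(1-r^2)^\gamma}{\abs{1+r\bar z\alpha_1}^{2\gamma}}
  \lesssim(1-r^2)^{1-\gamma}\lesssim e^{-2(1-\gamma)s}=\kappa^2.
\end{equation*}
For large $s$, one factor $\kappa$ absorbs the implied constant.
\end{proof}

\begin{lemma}\label{lem:occupation}
Let $h,H\geq 0$ be Borel functions on $\D^2$ such that $h\leq H(z,w)$ on $D(z,1)\times D(w,1)$ for every $(z,w)$. Then
\begin{equation*}
  \sum_{i,j\geq 0}\Exp\,h(Z_i,W_j)\lesssim\int_{\D^2}\frac{H(z,w)}{d(z)d(w)}\ud\nu(z,w).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, the disc $D(z,1)$ has Euclidean diameter $\lesssim d(z)$, and it lies in the rotation invariant set $R:=\{z':e^{-2}\leq d(z')/d(z)\leq e^2\}$. Since the law of $Z_i$ is rotation invariant,
\begin{equation*}
  \prob(Z_i\in D(z,1))\lesssim d(z)\,\prob(Z_i\in R).
\end{equation*}
By Lemma~\ref{lem:drift} with $\zeta=0$ and Markov's inequality, a walk starting in $R$ is in $R$ after $n$ steps with probability at most $e^{4\gamma}\kappa^n$. The strong Markov property at the first visit to $R$ gives $\sum_i\prob(Z_i\in R)\lesssim 1$. Hence
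\begin{equation}\label{eq:visits}
  \sum_{i\geq 0}\prob(Z_i\in D(z,1))\lesssim d(z).
\end{equation}
The assumption on $H$ implies that
\begin{equation*}
  h(Z_i,W_j)\lesssim\int_{\D^2}1_{D(z,1)}(Z_i)1_{D(w,1)}(W_j)H(z,w)\ud\lambda(z)\ud\lambda(w).
\end{equation*}
Take expectations, sum over $i$ and $j$, and use \eqref{eq:visits} for the two independent walks.
\end{proof}

\begin{proposition}\label{prop:error}
The function $g$ of Lemma~\ref{lem:g} satisfies $\Norm{u-g}{p}\lesssim e^{17s}t$.
\end{proposition}

\begin{proof}
If $\varrho(z,z')\leq s$, then \eqref{eq:hyp} gives
\begin{equation*}
  \abs{c_\zeta(z')-c_\zeta(z)}\leq\frac{\abs{z'-z}}{\abs{1-z\bar\zeta}\abs{1-z'\bar\zeta}}
  \leq e^{4s}\frac{d(\varphi_{-\zeta}(z))}{d(\zeta)}\leq e^{4s}Q_\zeta(z).
\end{equation*}
Thus $\abs{C_{k,l}(\zeta,\eta)}\leq e^{8s}Q_\zeta(Z_{k-1})Q_\eta(W_{l-1})$. On the other hand, \eqref{eq:Bloch}, \eqref{eq:tau} and Proposition~\ref{prop:stop} show that
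\begin{equation*}
  \abs{\Delta_{k,l}u-x_{k,l}}\lesssim s^2\Big(1_{\{\max(k,l)>m\}}+\sum_{i=0}^{k-1}\sum_{j=0}^{l-1}1_{E_s}(Z_i,W_j)\Big).
\end{equation*}
For $i<k$ and $j<l$, Lemma~\ref{lem:drift} gives
\begin{equation*}
  \Exp\big[Q_\zeta(Z_{k-1})Q_\eta(W_{l-1})\big|\mathscr{F}_{i,j}\big]
  \leq\kappa^{k-1-i}\kappa^{l-1-j}Q_\zeta(Z_i)Q_\eta(W_j).
\end{equation*}
Substituting into \eqref{eq:repr} and summing the geometric series in $k$ and $l$, we obtain
\begin{equation*}
\begin{split}
  \abs{(u-g)(\zeta,\eta)}\lesssim s^2e^{8s}\Big(&\kappa^mQ_\zeta(0)Q_\eta(0)\\
  &+\sum_{i,j\geq 0}\Exp\big[1_{E_s}(Z_i,W_j)Q_\zeta(Z_i)Q_\eta(W_j)\big]\Big).
\end{split}
\end{equation*}

The first term in the parentheses is at most $t\,d(\zeta)^{\gamma-1}d(\eta)^{\gamma-1}$. Its $L^p$ norm is $\lesssim t$, because $p(1-\gamma)<1$.

To the second term we apply Lemma~\ref{lem:occupation}. By \eqref{eq:hyp}, we can take $H(z,w)$ to be a constant multiple of $1_{E_{s+1}}(z,w)Q_\zeta(z)Q_\eta(w)$. Since $Q_\zeta(z)/d(z)$ is exactly the kernel in \eqref{eq:FR}, this term is dominated by $(S_\gamma\otimes S_\gamma)1_{E_{s+1}}(\zeta,\eta)$. By Lemma~\ref{lem:u}, its $L^p$ norm is
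\begin{equation*}
  \lesssim\nu(E_{s+1})^{1/p}\lesssim e^{8s}t.
\end{equation*}
Altogether, $\Norm{u-g}{p}\lesssim s^2e^{16s}t\lesssim e^{17s}t$.
\end{proof}

As $e^{17s}=N^{17/40}\lesssim\sqrt{N/\log N}$, both estimates in \eqref{eq:goal} hold. This proves the upper bound in Theorem~\ref{thm:main}.

\section{The lower bound}

In this section $p\in[1,\infty)$. With a view to the next section, we also replace $\nu$ by $\mu_a\otimes\mu_b$, where $a,b>0$ are fixed and $\mathrm{d}\mu_a:=a\,d(z)^{a-1}\ud\mu$. The corresponding Bergman space is denoted by $A^p_{a,b}$, so that $A^p=A^p_{1,1}$. Norms and $K$-functionals now refer to this measure.

Write $\abs{z}=e^{-x}$ and $\abs{w}=e^{-y}$. Since $\mu_a\{x\leq h\}=(1-e^{-2h})^a$, we have, for $n\geq 1$,
\begin{equation}\label{eq:shells}
  \mu_a\{nx\leq 1\}\eqsim\mu_a\{\tfrac12<nx\leq 1\}\eqsim\int_{\D}e^{-nx}\ud\mu_a\eqsim n^{-a}.
\end{equation}
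For any integer $m\geq 1$ and any real $L\geq 4^{\max(a,b)}$, let
\begin{equation*}
  f(z,w):=\sum_{i=1}^mz^{n_i}w^{n_i'},\qquad
  n_i:=\lceil L^{i/a}\rceil,\qquad n_i':=\lceil L^{(m+1-i)/b}\rceil,
\end{equation*}
and put $\omega:=mL^{-m-1}$. Note that $n_{i+1}\geq 2n_i$ and $n_i'\geq 2n_{i+1}'$.

\begin{lemma}\label{lem:example}
For all $t>0$ and $q\in[1,\infty)$,
\begin{gather}
  K(t,f)\lesssim t+m(\omega/L)^{1/p},\qquad
  \Norm{f}{q}^q\lesssim\omega(1+m^q/L),\label{eq:exUpper}\\
  \Kan(t,f)\gtrsim\min(\omega^{1/p},t\sqrt m).\label{eq:exLower}
\end{gather}
\end{lemma}

\begin{proof}
We have $\abs{f}\leq F:=\sum_ie^{-n_ix-n_i'y}$, and $\Norm{F}{1}\lesssim\omega$ by \eqref{eq:shells}. The terms of $F$ with $n_ix>1$ add up to at most $\sum_{j\geq 0}e^{-2^j}<1$, and so do those with $n_i'y>1$. If more than one term remains, then $(z,w)$ belongs to
\begin{equation*}
  E:=\bigcup_{i=1}^{m-1}\{n_{i+1}x\leq 1,\ n_i'y\leq 1\},
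\end{equation*}
a set of measure $\lesssim\omega/L$. Thus $F\leq 3$ outside $E$, and $F\leq m$ on $E$. The first bound in \eqref{eq:exUpper} follows by taking $g=f1_{E^c}$, and the second from $F^q\leq 3^{q-1}F+m^q1_E$.

The sets $R_i:=\{\frac12<n_ix\leq 1,\ \frac12<n_i'y\leq 1\}$ are disjoint, and each has measure $\eqsim\omega/m$. For an analytic $h$, Cauchy's formula on the tori which make up $R_i$ gives
\begin{equation*}
  \frac{\omega}{m}\sum_{i=1}^m\abs{\hat h(n_i,n_i')}^p\lesssim\sum_{i=1}^m\Norm{1_{R_i}h}{p}^p\leq\Norm{h}{p}^p.
\end{equation*}
Let $g\in H^\infty$. If $\abs{\hat g(n_i,n_i')}\leq\frac12$ for at least half of the indices $i$, the last estimate with $h=f-g$ gives $\Norm{f-g}{p}\gtrsim\omega^{1/p}$. Otherwise $\Norm{g}{\infty}\geq\Norm{g}{L^2(\T^2)}\geq\sqrt{m/8}$. This proves \eqref{eq:exLower}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
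Given $t=e^{-N}$ with $N$ large, let $m:=\lfloor N/(6\log N)\rfloor$. Define $L$ by the equation $\omega^{1/p}=t\sqrt m$, that is,
\begin{equation*}
  (m+1)\log L=pN+(1-p/2)\log m.
\end{equation*}
The right side is at least $pN/2$, and $m+1\leq N/(3\log N)$. So $L\geq N^{3p/2}$, which is an admissible value for large $N$. Moreover,
\begin{equation*}
  m(\omega/L)^{1/p}=m^{3/2}L^{-1/p}t\leq t.
\end{equation*}
Lemma~\ref{lem:example} now gives $K(t,f)\lesssim t$ and $\Kan(t,f)\gtrsim t\sqrt m\eqsim t\sqrt{N/\log N}$.
\end{proof}

The following completes the proof of Theorem~\ref{thm:interp}.

\begin{proposition}\label{prop:noninclusion}
Let $a,b>0$, $p\in[1,\infty)$, $\theta\in(0,1)$ and $1/q=(1-\theta)/p$. Then $A^q_{a,b}\not\subseteq(A^p_{a,b},H^\infty)_{\theta,\infty}$.
\end{proposition}

\begin{proof}
Let $m$ be large, $L:=m^q$ and $t:=\omega^{1/p}/\sqrt m$. By Lemma~\ref{lem:example},
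\begin{equation*}
  t^{-\theta}\Kan(t,f)\gtrsim m^{\theta/2}\omega^{(1-\theta)/p}=m^{\theta/2}\omega^{1/q}\gtrsim m^{\theta/2}\Norm{f}{q}.
\end{equation*}
An inclusion would be bounded by the closed graph theorem, which is impossible as $m\to\infty$.
\end{proof}

\section{An extension to products of balls}

Let $\B_n$ be the unit ball of $\C^n$, and $\Omega:=\B_n\times\B_{n'}$. The Hardy space $H^p(\Omega)$ consists of the analytic functions $F$ whose dilates $F(\rho\,\cdot)$, $\rho<1$, are bounded in $L^p$ of the product of the two spheres, with the normalised surface measures.

\begin{corollary}
Let $n,n'\geq 2$, $p\in[1,\infty)$, $\theta\in(0,1)$ and $1/q=(1-\theta)/p$. Then
\begin{equation*}
  H^q(\Omega)\not\subseteq(H^p(\Omega),H^\infty(\Omega))_{\theta,\infty}.
\end{equation*}
In particular, \eqref{eq:Jones} fails on $\Omega$, and the couple $(H^p(\Omega),H^\infty(\Omega))$ is not $K$-closed in the corresponding couple of Lebesgue spaces.
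\end{corollary}

\begin{proof}
Let $a:=n-1$ and $b:=n'-1$. The first coordinate of a uniformly distributed point of the unit sphere of $\C^n$ has the law $\mu_a$ \cite[Section~1.4]{Rudin:ball}. Therefore $Jf(\zeta,\eta):=f(\zeta_1,\eta_1)$ defines an isometry of $A^p_{a,b}$ into $H^p(\Omega)$ for every $p$.

Let $RF(z,w):=F((z,0),(w,0))$, so that $RJf=f$. Write $\zeta=(\zeta_1,\zeta')$ and $\eta=(\eta_1,\eta')$. Then $JRF(\zeta,\eta)$ is the average of $F((\zeta_1,\xi\zeta'),(\eta_1,\xi\eta'))$ over $\xi\in\T$. Hence $R$ is a contraction from $H^p(\Omega)$ to $A^p_{a,b}$, and from $H^\infty(\Omega)$ to $H^\infty$.

If the inclusion in question were true, then every $f=RJf\in A^q_{a,b}$ would belong to $(A^p_{a,b},H^\infty)_{\theta,\infty}$. This contradicts Proposition~\ref{prop:noninclusion}.
\end{proof}

\end{document}
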